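\documentclass[twocolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete single-mode collection from a trapped-ion array with three flat optical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Large trapped-ion processors need an optical interface that serves many ions at once. An array of microfabricated phase Fresnel lenses (PFLs) gives each ion only the light falling on its own lens, at most $0.12\,(p/h)^2$ of the fluorescence at pitch $p$ and working distance $h$. Here we show theoretically that three flat phase plates remove this limit. In the short-wavelength limit of the thin-plate model, without a paraxial approximation, they couple every ion of an infinite array into its own single mode with an efficiency independent of $p$ and $h$. The efficiency approaches $7/16$ with polarization-independent plates, $7/8$ above a perfectly reflecting trap, and unity if the last plate is also birefringent. Three is the minimum number, since the efficiency of any two plates vanishes as $p/h\to0$. The optimal plates are very finely patterned. A simpler four-plate stack using 50~$\mu$m lenslets has a limiting efficiency of 4.3\% at $p=0.5$~mm and $h=3$~mm, thirteen times the bound for a lens array.
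\end{abstract}

\maketitle

Quantum information processing (QIP) in a large ion trap array\cite{Kielpinski} requires fluorescence to be collected from many sites in parallel, both for readout and for remote entanglement. Streed \textit{et al.} proposed placing one phase Fresnel lens (PFL) over each site,\cite{Streed09} and then used a PFL to image a Yb$^+$ ion from 3~mm with a collection efficiency of $4.2\pm1.5\%$.\cite{Streed11} They projected 22\% for an improved lens with a numerical aperture (NA) of 0.9. Neighboring lenses cannot overlap, however, so this NA requires a pitch of more than four times the working distance. The designer must either spread the ions out or bring a dielectric surface close to them.

Later work has greatly improved collection at a single site. PFLs have reached wavelength-scale resolution,\cite{Jechow} and a diffractive mirror on a trap chip has coupled 4.1\% of the fluorescence into a fiber.\cite{Ghadimi} Curved optics have given fiber-coupled efficiencies near 10\%,\cite{Carter,Safari} a deep paraboloid has collected 55\%,\cite{Maiwald} and a cavity has delivered 72\%.\cite{Schupp} A recent design approaches 100\% by enclosing one emitter in eight curved interfaces.\cite{Porat} Atom arrays have been coupled to waveguides\cite{Maeda} and cavity modes\cite{Shaw} within the field of view of a shared objective. Overlapping beams can also be separated by a cascade of phase plates.\cite{Morizur} Apart from special mode families,\cite{Fontaine} the number of plates needed for efficient sorting is found to grow roughly in proportion to the number of beams,\cite{Butaite,Sureka} and single-plate sorters lose power by splitting it among their outputs.\cite{Cohen} In an ion array, the number of overlapping beams grows as $(h/p)^2$.

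We show that three plates suffice for an infinite array, however many beams overlap, and that two do not. The ions are at rest at the sites $x_j$ of a square lattice of pitch $p$, a distance $h$ below the first plate. They radiate with wavenumber $k=2\pi/\lambda$ on a $\sigma$ transition whose axis is normal to the plates. Polarization is referred to the basis obtained by tilting the transverse axes along with the ray. The component with the handedness of the transition then has relative amplitude $(1+\cos\theta)/2$ at polar angle $\theta$. On the first plate, this component of the field of the ion at the origin is $\psi(x)=a(x)e^{ikR}$, where $R=\sqrt{h^2+|x|^2}$, $\cos\theta=h/R$, and
\begin{equation}
a^2=\frac{3\cos^3\theta}{8\pi h^2}\left(\frac{1+\cos\theta}{2}\right)^{2}
\label{source}
\end{equation}
is the probability per unit area. A cone of half-angle $\theta$ contains the fraction
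\begin{equation}
F(\theta)=\left[8-(1+\cos\theta)^3\right]/16 .
\label{cone}
\end{equation}
The total reaching the plate is thus $F=7/16$. A perfectly reflecting trap surface behind the ions adds an image source at a larger distance, and then $F\to7/8$ as $k\to\infty$.

We use the usual thin-plate model of diffractive optics. A plate multiplies the field by a position-dependent phase factor. A spacer of thickness $d$ and index $n$ multiplies the plane wave $e^{ikv\cdot x}$ by $\exp(ikd\sqrt{n^2-|v|^2})$. Neither operation increases the $L^2$ norm of the field. Each ion has an output mode confined to its own $p\times p$ cell of the last plate, and its efficiency $\eta$ is the squared overlap of its field with that mode. We call the outputs aligned if every cell has the same displacement from its ion. Unless stated otherwise, we take $k\to\infty$ at fixed geometry, which is equivalent to enlarging the whole system at fixed wavelength.

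The results are collected in Table~\ref{results}. A single plate can use only the light falling on one cell, so Eq.~(\ref{source}) gives $\eta\le3p^2/8\pi h^2$ at any wavelength. For two plates we prove that the efficiency averaged over the array obeys
\begin{align}
\bar\eta&<p^2/h^2 &&\text{for aligned outputs,}\label{two}\\
\bar\eta&\to0\ \text{ as } p/h\to0 &&\text{for any outputs.}\label{twoany}
\end{align}
The limit is uniform in the plate patterns, the spacer thickness, and the assignment of cells to ions. For three plates with spacers of index $n>1$, and for every $p$, $h$, and choice of output mode, we prove that
\begin{equation}
\sup_{\rm designs}\ \liminf_{k\to\infty}\eta=F .
\label{three}
\end{equation}
These designs repeat with the lattice, so the outputs are aligned and all ions have the same efficiency.

\begin{table}
\caption{\textbf{Single-mode efficiency of flat optics for an infinite ion array.} Entries refer to ideal thin plates at short wavelength. The three-plate values are suprema and hold for all $p$ and $h$.}
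\label{results}
\begin{ruledtabular}
\begin{tabular}{lcc}
Plates & No reflection & Reflecting trap\\
\hline
One & $<0.12\,p^2/h^2$ & $<0.48\,p^2/h^2$\\
Two, aligned outputs & $<p^2/h^2$ & $<4\,p^2/h^2$\\
Two, any outputs, $p/h\to0$ & 0 & 0\\
Three & $7/16$ & $7/8$\\
Three, last birefringent & $1/2$ & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Two standard results connect the fields to rays.\cite{Zworski,Gerard} The ray from ion $j$ reaches the point $x$ with transverse direction $u(x-x_j)$, where $u(x)=x/R$. A local phase gradient $kg$ adds a kick $g$ to this direction. A ray of direction $v$ crosses a spacer with lateral displacement $d\,T(v)$, where
\begin{equation}
T(v)=v/\sqrt{n^2-|v|^2}.
\end{equation}
First, consider a field with a fixed square-integrable amplitude and a smooth phase $k\Phi$ on a bounded region. If its ray map is a diffeomorphism, stationary phase gives a propagated field of the same form, with power and direction carried along the rays, up to an error that vanishes in norm. Second, for arbitrary $k$-dependent plates, there is a subsequence along which the plate has a Wigner measure $\mu(dx,dg)$. This is a positive distribution of kicks whose marginal in $x$ is at most the area element. The power behind the spacer converges weakly, on bounded regions, to the distribution found by tracing rays with weight $a(x-x_j)^2d\mu$. The second result covers interleaved lenses and multiplexed holograms as well as smooth phases.

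To bound the efficiency of two plates, we note that the second plate cannot move light between cells. Say that $(x,g)$ serves ion $j$ if the corresponding ray from that ion lands in its output cell. Then
\begin{equation}
\eta_j\le\int_{(x,g)\ {\rm serves}\ j}a(x-x_j)^2\,d\mu .
\label{serve}
\end{equation}
The same inequality applies to one plate followed by an array of fibers or detectors. We average it over a square of ions whose size tends to infinity after $k$. Since $a^2$ is integrable, the edges of the square do not contribute, and each ion accounts for a plate area $p^2$. It is enough to treat direct light. The image source obeys the same bounds, so including it increases them by at most a factor of four.

For aligned outputs, suppose that $(x,g)$ serves ions 1 and 2. Let their rays to $x$ have lengths $R_{1,2}$ and directions $u_{1,2}$, and let them meet at an angle $\beta$. With $\Delta=x_2-x_1$, the vector $e=\Delta+d[T(u_1+g)-T(u_2+g)]$ has length at most $\sqrt2\,p$. Because $T$ is the gradient of a convex function,
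\begin{multline}
2(R_1+R_2)\sin^2(\beta/2)=(u_1-u_2)\cdot\Delta\\
\le(u_1-u_2)\cdot e\le2\sqrt2\,p\sin(\beta/2).
\end{multline}
The law of cosines now gives $|\Delta|^2\le(R_1-R_2)^2+2p^2$. We also have $|R_1-R_2|\le|\Delta|\sin\theta$, where $\theta$ is the larger of the two polar angles. Hence $|\Delta|\cos\theta\le\sqrt2\,p$. List the served ions in order of increasing $\theta$. Any set of more than $i^2$ sites has diameter at least $ip$, so the ions numbered $i^2+1$ to $(i+1)^2$ have $\cos\theta\le\sqrt2/i$. Therefore
\begin{equation}
\sum_{\rm served}\cos^3\theta\le4+2^{3/2}\sum_{i\ge2}\frac{2i+1}{i^3}<8.3<\frac{8\pi}{3}.
\end{equation}
The served ions have a total irradiance below $1/h^2$, and Eq.~(\ref{serve}) gives Eq.~(\ref{two}).

For arbitrary outputs a single point of the plate can serve many ions, as a pinhole does, so we consider pairs of points. Set $h=1$. If $(x,g)$ and $(x',g')$ both serve an ion at $X$, then $|D(X)|\le\sqrt2\,p$, where
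\begin{equation}
D(X)=(1-\tau)(x-x')+\tau\,[T(v)-T(v')].
\end{equation}
Here $\tau=d/(1+d)$, $v=u(x-X)+g$, and $v'=u(x'-X)+g'$. For $x\ne x'$ and any $\tau\in[0,1]$, the zeros of $D$ have zero area. Otherwise $D$, which is analytic wherever both rays propagate, would vanish on an open set. This requires $\tau>0$ and equal Jacobians for $T(v)$ and $T(v')$. The Jacobian determinant of $T(v)$ is $n^2/[(n^2-|v|^2)R^2]^2$, with $R^2=1+|x-X|^2$. The quantity
\begin{equation}
(n^2-1-|g|^2)R^2-2R\,g\cdot(x-X)
\end{equation}
would therefore equal its primed counterpart. Since $R^2$ and $R'^2$ are distinct irreducible polynomials in $X$, the functions $1$, $R$, and $R'$ are linearly independent over the polynomials. Thus $g=g'=0$. For $n>1$ this forces $R=R'$ on an open set, which is impossible. For $n=1$ it gives $D=x-x'\ne0$.

Now fix a large radius $\Lambda$ and a small separation $s$. For $s\le|x-x'|\le2\Lambda$, the number of ions within $\Lambda$ of $x$ that are served by both points is $o(p^{-2})$, uniformly in the other parameters. To see this, first remove the positions $X$ for which $|v|$ or $|v'|$ is within $\kappa$ of $n$. They occupy an area $O(\kappa)$ at fixed $\Lambda$. Elsewhere $D$ is uniformly Lipschitz, so $|D|=O(p)$ throughout the lattice cell of each served ion. The parameters $x-x'$, $g$, $g'$, and $\tau$ range over a compact set, because propagating rays have kicks of at most $n+1$. If the area of these cells did not tend uniformly to zero, a convergent sequence of parameters would give a function $D$ whose zeros have positive area. Letting $\kappa\to0$ proves the count.

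Let $\tilde\eta_j$ be the part of the integral in Eq.~(\ref{serve}) with $|x-x_j|\le\Lambda$. The remainder is below $1/\Lambda$. We write $\tilde\eta_j^2$ as a double integral and average over $j$. Pairs of points closer than $s$ contribute $O(s^2\Lambda^2)$, while the count above shows that the other pairs contribute $o(1)$. Taking $p\to0$, then $s\to0$, and then $\Lambda\to\infty$ proves Eq.~(\ref{twoany}).

A third plate overcomes this limit because the first plate then has only to keep the ions' light apart. It does so by compressing each beam into a fine pattern of spots. The second plate steers these spots to the correct cell, and the third corrects the phase, as in two-element beam shaping.\cite{Bryngdahl,Case} Since $\eta$ cannot exceed the incident power, Eq.~(\ref{three}) requires only a construction. We choose the first spacer thin enough that $2d_1/\sqrt{n^2-1}<p$, and allow any second spacer $d_2>0$. By approximation in norm, we may assume that the modulus of the output mode $\phi$ is continuous and positive on its closed cell.

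We retain the light of one ion that falls on $M\times M$ cells of the first plate. Its power $F_M$ tends to $F$ as $M\to\infty$. This light consists of $N$ beams, one for each cell, or two for each cell if the trap reflects. All $N$ beams meet the same periodic pattern. We then choose a tolerance $\delta$, next a length $\epsilon$ dividing $p$, and finally take $k\to\infty$. Below, $C$ denotes constants that may depend on $M$, $\phi$, and the geometry, but not on $\delta$ or $\epsilon$.

Divide the unit cell into square blocks of side $\epsilon$. We call the part of one beam that crosses one block a patch. Let $\epsilon\xi$ be the position within a block, and give the block the kick $\epsilon[\gamma(\xi)+\omega]$, where $\omega$ is constant on the block. Relative to the unkicked central ray, a patch reaches the second plate at $\epsilon Y$, where
\begin{equation}
Y=P\xi+Q[\gamma(\xi)+\omega]+O(\epsilon).
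\label{first}
\end{equation}
Here $Q=d_1T'(u)$, $P=I+QH$, and $H=\partial u/\partial x$ are evaluated at the center of the patch. Both $Q$ and $H$ are positive definite. These matrices, $P$, and their inverses are bounded by $C$.

The function $\gamma$ can be chosen to compress all $N$ patches of a block at once. We adapt the nested construction of Besicovitch sets,\cite{Besicovitch,Sawyer} which is also related to Falconer's digital sundial.\cite{Falconer} Start with $\gamma=0$ and treat the beams in turn. For the current beam, divide the present grid into much smaller squares. On the square centered at $\xi_c$, replace $\gamma$ by
\begin{equation}
\gamma(\xi_c)-Q^{-1}P(\xi-\xi_c).
\end{equation}
Each square is now a lenslet that focuses this beam, so $P\xi+Q\gamma$ takes finitely many values. A sufficiently fine subdivision makes the change in $\gamma$ uniformly as small as desired. We make all later changes so small that this beam stays well inside a neighborhood of its focal points of area less than $\delta$. We also keep $|\gamma|<\delta$.

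After the last beam, one further small change makes $\gamma$ constant on the squares of a still finer grid. These squares are prisms, which we call facets, with values $\gamma_i$. For later use, we choose the first components of the $\gamma_i$ to be linearly independent over the rationals and their second components to be rational. A pattern that works at one position in the unit cell also works nearby. Finitely many patterns, independent of $\epsilon$, therefore suffice. For small $\epsilon$, each patch lands in a set of area below $\delta\epsilon^2$ and diameter below $C\epsilon$. The constant $\omega$ translates this set by $\epsilon Q\omega$.

The constants $\omega$ are used to keep different patches apart. Choose them independently and uniformly from a unit square, one for each block of the unit cell. Consider the landing point of a given ray, modulo the lattice. At most $C$ patches from other blocks can reach this point, since the unkicked ray maps are bi-Lipschitz. Each covers it with probability at most $\delta/\det Q$. Another patch from the same block is displaced by $d_1[T(u')-T(u)]$, where $u'$ is its direction. This vector is shorter than $p$ and vanishes at only finitely many positions in the cell, so such patches affect a vanishing fraction of the blocks as $\epsilon\to0$. The expected power landing in the set of another patch is thus at most $C\delta$. We fix a choice of the $\omega$ that meets this bound and discard the affected rays. The second plate can now be specified independently for the remainder of each patch.

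Each patch is next assigned a slot in the output cell. Cut the cell into rows of height $\epsilon$. Fill the rows successively with rectangles, each holding the same fraction of the mode power as its patch holds of $F_M$. The widths lie between $\epsilon/C$ and $C\epsilon$, and the ends of the rows waste a fraction $O(\epsilon)$. A patch spread uniformly over its slot has irradiance $F_M|\phi|^2$, up to a relative error that vanishes with $\epsilon$.

The beams from different facets of a patch overlap on the second plate and cannot be steered individually. They can nevertheless be made to tile the slot. We measure lengths in units of $\epsilon$ and absorb $Q\omega$ into the origin of $Y$. For each nonempty set $J$ of facets, let $\Omega_J$ be the polygonal region lit by exactly those facets under the leading term of Eq.~(\ref{first}). Writing $|J|$ for the number of facets and $|\Omega_J|$ for the area, we have $\sum_J|J|\,|\Omega_J|=\det P$. Define $m$ so that the slot has area $m^2\det P$.

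On a small square within $\Omega_J$, let the second plate cancel the phase that the patch would have for $\gamma=0$. Let it also impose the spherical or plane wave that projects this square, with magnification $m$, onto a chosen square in the slot. At fixed $Y$, facet $i$ changes the ray direction to first order by $\epsilon(I-HP^{-1}Q)\gamma_i=\epsilon(I+HQ)^{-1}\gamma_i$. Its light therefore reaches the third plate at
\begin{equation}
Z=mY+c+S\gamma_i+O(\epsilon).
\label{second}
\end{equation}
Here $c$ is free for each square, $S=d_2T'(v)(I+HQ)^{-1}$ is invertible, and $v$ is the direction from the patch to its slot. The errors in Eqs.~(\ref{first}) and (\ref{second}) have derivatives $O(\epsilon)$ on each facet and square, so both ray maps are diffeomorphisms there. Each square produces $|J|$ translated copies. Every copy has the irradiance that the whole patch would have if spread uniformly over the slot.

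To make the copies interlock, write $(z_1,z_2)=S^{-1}Z$, so that facet $i$ shifts $z$ by $\gamma_i$. Choose a small period $b$ of which every second component $\gamma_{i,2}$ is an integer multiple. Divide each period in $z_2$ into bands, giving $J$ the fraction $|J|\,|\Omega_J|/\det P$. Every shift preserves each family of bands. Now number the facets in $J$ by $r_i=0,\dots,|J|-1$. By Kronecker's theorem,\cite{Hardy} the rational independence of the $\gamma_{i,1}$ gives arbitrarily large $t_J$ such that
\begin{equation}
t_J\gamma_{i,1}\equiv r_i/|J|\pmod 1
\end{equation}
to within $\delta/|J|$ for all $i\in J$. Let $\Omega'_J$ be the part of the slot that lies in the bands of $J$ and has $t_Jz_1\bmod1$ in $[0,1/|J|)$. The shifted copies of these stripes fill the bands, apart from gaps and overlaps of relative area $O(\delta)$. As $b\to0$ and $t_J\to\infty$, the area of $\Omega'_J$ tends to $m^2|\Omega_J|$.

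We can therefore cut all but a fraction $\delta$ of $\Omega_J$ and $\Omega'_J$ into equal numbers of small squares with side ratio $m$. Pairing the squares fixes the constants $c$. We discard the uncut remainder, the rays landing in overlaps, and those leaving the slot. Since $|S\gamma_i|\le C\delta$, the total loss is at most $C\delta$. The same squares and constants work for nearby values of $P$, $Q$, $S$, and the slot width, with additional relative errors of at most $\delta$. By compactness, finitely many such arrangements cover all patches. A single sufficiently small $\epsilon$ then makes the nonlinear errors negligible compared with every square used.

The retained light forms finitely many smooth waves, which occupy disjoint regions of the third plate as $k\to\infty$. That plate gives each of them the phase of $\phi$. Their irradiance is $F_M|\phi|^2$ to relative accuracy $C\delta$, and their total power is at least $F_M-C\delta$. Their overlap with $\phi$ is therefore at least $\sqrt{F_M}-C\delta$. The discarded parts of the input, whatever the stack does to them, change the overlap by no more than their norm. Hence
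\begin{equation}
\liminf_{k\to\infty}\sqrt\eta\ge\sqrt{F_M}-\sqrt{2(F-F_M)}-C\sqrt\delta .
\end{equation}
Taking $\delta\to0$ and then $M\to\infty$ proves Eq.~(\ref{three}).

Equation~(\ref{source}) is the same for $\sigma^+$ and $\sigma^-$ light, so one stack serves both transitions. Matching a single beam to both a source and its mirror image is known from microscopy.\cite{Mudry} Here the two waves are separated before they are combined, so their interference fringes cause no mode mismatch. The remaining loss comes from polarization. Each retained point of the third plate receives one ray with a known polarization. A birefringent phase plate can convert this to any desired polarization and phase.\cite{Arbabi} For a given transition, the proof then applies with $a^2$ replaced by the full dipole irradiance, $3(1+\cos^2\theta)\cos^3\theta/16\pi h^2$. This gives the last row of Table~\ref{results}.

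The construction refines its grid once for each beam, and we have obtained no useful bound on the system size it requires. Part of the gain is available from ordinary lenslets if a fourth plate is allowed. We start from the erect imaging of cascaded lenslet arrays\cite{Anderson,Hembd} and use the middle plate to bring all lenslets into phase for every ion. Let $\psi_A$ be the direct field within a cone, with power $F_A$. Let $U$ represent the first plate and spacer, and put $E=U\psi_A$. Follow the middle plate, of transmission $t$, by the mirror image of the first plate and spacer. By reciprocity these three plates act as $U^{\mathsf T}tU$. The amplitude coupled into the mode $\psi_A^*/\sqrt{F_A}$, which converges to a diffraction-limited image of the ion, is
\begin{equation}
F_A^{-1/2}\int t(y)E(y)^2\,d^2y .
\end{equation}

Suppose that $E$ has power $W$ in a set $\Sigma$ that is disjoint from its lattice translates. Enlarge $\Sigma$ until its translates tile the plane, which can only increase this power. Set $t=e^{-2i\arg E}$ on $\Sigma$, and extend it by $t(y+x_j)=e^{iq\cdot x_j}t(y)$. Averaging the integral over $q$ in the Brillouin zone leaves only the contribution of $\Sigma$. For some $q$, the cone of every ion is therefore imaged with efficiency
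\begin{equation}
\eta\ge W^2/F_A .
\label{fold}
\end{equation}
This holds at any wavelength, regardless of lenslet aberrations. When $W\to F_A$, the stack transfers $\psi_A$ without loss, and light outside the cone cannot alter the overlap. A PFL array placed just beyond the images collimates each one within its own cell.

As an example, we take the 3~mm working distance and 369.5~nm wavelength of Ref.~\onlinecite{Streed11}, with $p=500~\mu$m and fused silica spacers ($n=1.474$). The first plate has square lenslets of side $\ell=50~\mu$m and phase $-k|\rho|^2/2f$, where $\rho$ is measured from the lenslet center. We choose $f=62.5~\mu$m, $d=77.2~\mu$m, and the cone $|u|\le0.34$. A ray leaves the lenslet with $v=u-\rho/f$, so $|v|<0.906$. It reaches the middle plate at
\begin{equation}
f\,[u+G(v)],\qquad G(v)=(d/f)\,T(v)-v,
\end{equation}
relative to the lenslet center. The radial component of $G$ is convex in $|v|$. It falls from zero to $-0.0546$ at $|v|=0.491$ and rises to $0.0565$ at $|v|=0.906$. Thus $|G|<0.057$, and every ray stays behind its own lenslet because $0.397f<\ell/2$.

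Within the cone, the eigenvalues of $\partial u/\partial x$ are at least $\cos^3\theta/h>0.831/h$. Rays from different ions through the same lenslet therefore have
\begin{equation}
|u-u'|>0.831\,\frac{p-\sqrt2\,\ell}{h}>0.118>2\times0.057 .
\end{equation}
Their spots are disjoint, so $W\to F_A$. Equations~(\ref{cone}) and (\ref{fold}) give a limiting efficiency of 4.3\% for every ion. In the same geometry, an ideal lens array is limited to 0.33\%, and any two plates with aligned outputs to 2.8\%. The diffraction width $\lambda f/\ell=0.46~\mu$m is small compared with the spot spacing $fp/h\approx10~\mu$m, but we have not bounded the resulting correction to $W$. We do not claim that this example is optimal. At such a moderate $h/p$, lenses shared by a few ions, with inverted outputs, can also improve on a simple lens array.

In conclusion, three flat phase plates are necessary and sufficient to make the single-mode collection efficiency of an ion array independent of its pitch and working distance. Above a reflecting trap, the limiting efficiency is 87.5\%, or 100\% with a birefringent last plate, compared with the 22\% projected for realistic lenses at widely spaced sites.\cite{Streed11} No cavity or enclosure around the ions is needed. These are theoretical limits for ideal thin plates and stationary ions. Real plates add reflection and diffraction losses, particularly at the local periods near $0.2~\mu$m required by the middle plate of the example. The smallest system size that achieves a given efficiency remains to be determined. The arguments use only the geometry of the sources and also apply to arrays of neutral atoms.

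\begin{thebibliography}{99}
\bibitem{Kielpinski} D. Kielpinski, C. Monroe, and D. J. Wineland, Nature \textbf{417}, 709 (2002).
\bibitem{Streed09} E. W. Streed, B. G. Norton, J. J. Chapman, and D. Kielpinski, Quantum Inf. Comput. \textbf{9}, 203 (2009).
\bibitem{Streed11} E. W. Streed, B. G. Norton, A. Jechow, T. J. Weinhold, and D. Kielpinski, Phys. Rev. Lett. \textbf{106}, 010502 (2011); arXiv:1006.4192.
\bibitem{Jechow} A. Jechow \textit{et al.}, Opt. Lett. \textbf{36}, 1371 (2011).
\bibitem{Ghadimi} M. Ghadimi \textit{et al.}, npj Quantum Inf. \textbf{3}, 4 (2017).
\bibitem{Carter} A. L. Carter \textit{et al.}, Rev. Sci. Instrum. \textbf{95}, 033201 (2024).
\bibitem{Safari} A. Safari \textit{et al.}, arXiv:2601.13420.
\bibitem{Maiwald} R. Maiwald \textit{et al.}, Phys. Rev. A \textbf{86}, 043431 (2012).
\bibitem{Schupp} J. Schupp \textit{et al.}, PRX Quantum \textbf{2}, 020331 (2021).
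\bibitem{Porat} D. Porat, R. Finkelstein, and T. Carmon, arXiv:2610.27161.
\bibitem{Maeda} Y. Maeda \textit{et al.}, arXiv:2512.21533.
\bibitem{Shaw} A. L. Shaw \textit{et al.}, arXiv:2506.10919.
\bibitem{Morizur} J.-F. Morizur \textit{et al.}, J. Opt. Soc. Am. A \textbf{27}, 2524 (2010).
\bibitem{Fontaine} N. K. Fontaine \textit{et al.}, Nat. Commun. \textbf{10}, 1865 (2019).
\bibitem{Butaite} U. G. B\=utait\.e, M. Beresna, and D. B. Phillips, arXiv:2602.07222.
\bibitem{Sureka} M. Sureka \textit{et al.}, arXiv:2603.15836.
\bibitem{Cohen} K. Cohen, Y. Yosif-Or, Y. Oz, and A. Arie, arXiv:2604.14119.
\bibitem{Zworski} M. Zworski, \textit{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\bibitem{Gerard} P. G\'erard, P. A. Markowich, N. J. Mauser, and F. Poupaud, Commun. Pure Appl. Math. \textbf{50}, 323 (1997).
\bibitem{Bryngdahl} O. Bryngdahl, J. Opt. Soc. Am. \textbf{64}, 1092 (1974).
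\bibitem{Case} S. K. Case, P. R. Haugen, and O. J. L{\o}kberg, Appl. Opt. \textbf{20}, 2670 (1981).
\bibitem{Besicovitch} A. S. Besicovitch, Math. Z. \textbf{27}, 312 (1928).
\bibitem{Sawyer} E. Sawyer, Mathematika \textbf{34}, 69 (1987).
\bibitem{Falconer} K. J. Falconer, Math. Intelligencer \textbf{9}(1), 24 (1987).
\bibitem{Hardy} G. H. Hardy and E. M. Wright, \textit{An Introduction to the Theory of Numbers}, 5th ed. (Oxford University Press, 1979), Chap.~23.
\bibitem{Mudry} E. Mudry \textit{et al.}, Phys. Rev. Lett. \textbf{105}, 203903 (2010).
\bibitem{Arbabi} A. Arbabi, Y. Horie, M. Bagheri, and A. Faraon, Nat. Nanotechnol. \textbf{10}, 937 (2015).
\bibitem{Anderson} R. H. Anderson, Appl. Opt. \textbf{18}, 477 (1979).
\bibitem{Hembd} C. Hembd-S\"olner, R. F. Stevens, and M. C. Hutley, J. Opt. A \textbf{1}, 94 (1999).
\end{thebibliography}

\end{document}
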